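\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}

\renewcommand{\int}{\operatorname{int}}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\INT}{\mathrm{INT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Stable concordance by cutting annuli open]
{Stable concordance of links in 3--manifolds\\ by cutting annuli open}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schneiderman classified links of null-homotopic knots in an orientable
3-manifold $M$ up to stable concordance, when $\pi_1M$ is torsion-free
and the equivariant linking numbers have untwisted stabilizer. We give a
short proof of this classification. Cutting each annulus along an arc
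turns a singular concordance into disks, whose order 1 intersection
invariant has no indeterminacy. Both families of relations in the
classification then come from one count of intersections between arcs
and embedded 2-spheres in a punctured copy of $M$.
\end{abstract}

\maketitle

\section{Introduction}

Homotopic links in a 3-manifold $M$ cobound immersed annuli in
$M\times I$, called a \emph{singular concordance}. The links are
\emph{stably concordant} if some such annuli are homotopic rel boundary
to disjoint embeddings in
$$
X_n:=(M\times I)\,\#\,n(S^2\times S^2)
$$
for some $n$, the sums being taken away from the annuli. For links of
null-homotopic knots the first obstruction is equivariant linking. When
it vanishes, the double points can be paired by Whitney disks, and a
second obstruction counts intersections between these disks and the
annuli. In \cite{S2} Schneiderman determined the indeterminacy of the
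second obstruction and obtained a classification. The purpose of this
paper is to prove his theorem by a shorter route.

Manifolds are smooth and oriented. Throughout, $M$ is connected, but
need not be closed or compact, and $\pi:=\pi_1M$ is torsion-free. Links
have $m$ ordered, oriented, null-homotopic components. Each component
has a \emph{whisker}, that is, a path joining it to the basepoint.

\subsection{The classification}

The equivariant linking numbers of a link $L$ form an element
$\tau_0(L)$ of a group $\cT_0(\pi)$. Changes of whiskers act through
$\Psi:=\pi^m$. Every $z\in\cT_0(\pi)$ is realized by a \emph{clasp link}
$L_z$, and the stabilizer $\Psi_z$ is \emph{untwisted} if it fixes each
term of $z$.

If $\tau_0(L)=z$, then some singular concordance from $L_z$ to $L$
carries an order 1 Whitney tower $\cW$. Its intersection tree
$\tau_1(\cW)$ lies in a group $\cT_1(\pi)$, which has an explicit
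subgroup
$$
R(z)=\INT(z)+\Phi(z).
$$
Write $\tau_1(L_z,L)$ for the $\Psi_z$-orbit of $\tau_1(\cW)$ in
$\cT_1(\pi)/R(z)$. Two links are \emph{order 2} (or \emph{height 1})
\emph{Whitney concordant} if some singular concordance between them
carries a Whitney tower of order 2 (or height 1). Full definitions are
in Sections~\ref{sec:trees} and~\ref{sec:clasp}.

\begin{thm}[Schneiderman {\cite[Theorem 3]{S2}}]\label{thm:main}
Let $z\in\cT_0(\pi)$ have untwisted stabilizer, and let $L_z$ be any
clasp link for $z$. Then $\tau_1(L_z,\cdot)$ is well defined, and for
links $L$ and $L'$ with $\tau_0(L)=\tau_0(L')=z$ the following are
equivalent:
\begin{enumerate}
\item $\tau_1(L_z,L)=\tau_1(L_z,L')$.
\item $L$ and $L'$ are stably concordant.
\item $L$ and $L'$ are order 2 Whitney concordant.
\item $L$ and $L'$ are height 1 Whitney concordant.
\end{enumerate}
\end{thm}

\subsection{The method and earlier work}

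The proof in \cite{S2} has three main parts. It first extends the
Schneiderman--Teichner invariant \cite{ST1} from simply connected
surfaces to annuli by going back through its construction. This produces
$\INT(z)$. It next defines a pairing between links and 2-spheres, shows
that the pairing depends on the link only through $z$, and computes it
separately for separating and non-separating spheres. This produces
$\Phi(z)$. Finally it constructs self-homotopies of $L_z$, whose
framings are controlled by Chernov's work on affine self-linking numbers
\cite{Ch}.

Here the first two parts are replaced by Lemma~\ref{lem:spheres}. A
self-concordance of $L_z$ with trivial latitude can be straightened
along one arc in each annulus. Deleting these arcs leaves disks in
$M_0\times I$, where $M_0$ is $M$ with $m$ punctures. The existing
theory for disks applies to them as it stands, and their homotopy
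classes are parametrized by $\pi_2M_0$. A single computation gives the
contribution of any embedded sphere. The spheres of $M$ give $\Phi(z)$,
and the spheres around the punctures give $\INT(z)$. In the third part,
a trivialization of $TM$ takes the place of \cite{Ch}.

No result of \cite{S2} is assumed, but several of its ideas are kept:
clasp links and latitudes, Whitney disks swept out by guiding arcs, the
composition argument of \ref{subsec:proof}, the self-homotopy in
Lemma~\ref{lem:drag}, and the use of Norman's trick \cite{No}. The
4-dimensional input, as in \cite{S2}, is Schneiderman and Teichner's
theory for simply connected surfaces (Theorem~\ref{thm:ST} below).
Removing indeterminacy by cutting links open is an idea of Habegger and
Lin \cite{HL}. In $S^3$, Meilhan and Yasuhara \cite{MY} use it to
classify links up to band-pass moves, following Martin's treatment of
vanishing linking numbers \cite{Ma}; see \cite{CN} for the relation to
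stable concordance. The separate results of \cite{S2} on essential
knots are not considered here.

\section{Intersection trees and stable embeddings}\label{sec:trees}

This section fixes notation, states the results quoted about disks, and
draws a first consequence for annuli. Let $X$ be a 4-manifold with
$\pi_1X=\pi$. Let $A=A_1,\dots,A_m$ be whiskered disks, spheres or
annuli, properly and generically immersed in $X$, each inducing the
trivial map on fundamental groups. Thus the group elements below do not
depend on choices of paths inside the $A_i$. We use finger moves,
Whitney moves, twists and Wall's pairing $\lambda$ as in
\cite[Chapter 1]{FQ}.

\subsection{The order zero tree}

The abelian group $\cT_0(\pi)$ has generators $(g)_{ij}$, for $g\in\pi$
and $1\le i,j\le m$, and relations $(g)_{ij}=(g^{-1})_{ji}$ and
$(1)_{ii}=0$. A double point $p$ determines a loop $g_p$ which passes
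from $A_i$ to $A_j$ at $p$. The sum
$$
\tau_0(A):=\sum_p\sign(p)\,(g_p)_{ij}
$$
collects Wall's invariants, and is unchanged by homotopy rel boundary.

For a link $L\subset M\times\{0\}$ put $\tau_0(L):=\tau_0(D)$, where $D$
consists of immersed disks in $M\times I$ bounded by $L$. This does not
depend on $D$ \cite{S1}. Indeed, the Sphere Theorem
\cite[Theorem 4.3]{He} implies that embedded spheres generate $\pi_2M$
over $\Z[\pi]$. So any other choice is homotopic to $D$ tubed to embedded
spheres in distinct levels beyond $D$, and this adds no double points.

\subsection{The order 1 tree}

An \emph{order 1 Whitney tower} $\cW$ on $A$ is a pairing of all double
points by framed immersed Whitney disks with disjointly embedded
boundaries. After cusp homotopies, one exists exactly when
$\tau_0(A)=0$. It has \emph{height 1} if the interiors of the Whitney
disks miss $A$. An \emph{order 2} tower has further framed Whitney disks
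which pair all intersections of those interiors with $A$. All
boundaries are again disjointly embedded.

The abelian group $\cT_1(\pi)$ has generators $(a,b,c)_{ijk}$, for
$a,b,c\in\pi$ and $1\le i,j,k\le m$, and relations
\begin{align*}
(a,b,c)_{ijk}&=(b,c,a)_{jki}=-(b,a,c)_{jik},\tag{AS}\\
(a,b,c)_{ijk}&=(ag,bg,cg)_{ijk},\tag{HOL}\\
(a,b,a)_{iji}&=(a,b,b)_{ijj}.\tag{FR}
\end{align*}
The notation extends linearly to entries in $\Z[\pi]$.

Let $W$ be a Whitney disk pairing points of $A_i\cap A_j$. Give it a
whisker, and orient it so that $\partial W$ runs along $A_i$ from the
negative double point to the positive one. For $p\in\int W\cap A_k$, let
$a,b,c$ be the loops which go out through $A_i,A_j,A_k$ respectively,
enter $W$ (across the two boundary arcs, and at $p$), and return by the
whisker of $W$. Summing over all $W$ and $p$ defines
$$
\tau_1(\cW):=\sum_p\sign(p)\,(a,b,c)_{ijk}\in\cT_1(\pi).
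$$
A global change of sign convention would not affect
Theorem~\ref{thm:main}.

\subsection{Towers on disks}

\begin{thm}[\cite{ST1,ST2}]\label{thm:ST}
Let $\cW$ be an order 1 tower on properly immersed disks $D$ in $X$.
\begin{itemize}
\item[(a)] Suppose that $X$ is spin and that $\lambda(D_i,S)=0$ for all
$i$ and all $S\in\pi_2X$. Then $\tau_1(\cW)\in\cT_1(\pi)$ depends only
on the homotopy class of $D$ rel boundary.
\item[(b)] If $\tau_1(\cW)=0$, then $D$ is homotopic rel boundary to
disks carrying an order 2 tower.
\end{itemize}
\end{thm}

The published forms differ slightly from these. Part (a) is
\cite[Theorem 4]{ST1}, which is stated for spheres. As $\pi$ has no
2-torsion, the extra relations imposed there involve only $\lambda$ and
$w_2$ evaluated on $\pi_2$. To pass to disks, attach 2-handles along
$\partial D$, framed so that the capped-off spheres have trivial normal
bundles. This preserves $\pi_1$ and adds just these spheres to $\pi_2$.
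Their $w_2$ is zero, and so are their mutual pairings, because all
double points are paired. Hence the extra relations are trivial.

Part (b) is the case $n=1$ of \cite[Theorem 2]{ST2}, where FR is not
imposed. But any FR relator can be added to $\tau_1(\cW)$: make a finger
move, and give the new Whitney disk opposite boundary twists around its
two sheets. The disk remains framed and contributes
$(a,b,a)_{iji}+(a,b,b)_{ijj}$. Signs do not matter, since both terms are
2-torsion by AS.

\subsection{Cutting annuli open}\label{subsec:cut}

Let $\cW$ be an order 1 tower on annuli $A$. The preimage of the Whitney
disks in each annulus consists of finitely many disjoint interior arcs
and points, so its complement is connected. Hence any two points on
opposite boundary circles of $A_i$ are joined by an embedded
\emph{cutting arc} $\alpha_i\subset A_i$ missing all the Whitney disks.
Delete thin tubular neighborhoods of the $\alpha_i$ from $X$. This does
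not change $\pi_1$, and it turns the annuli into disks with the same
Whitney disks and the same tree.

\begin{prop}\label{prop:raise}
Let $A$ be a singular concordance in $M\times I$.
\begin{itemize}
\item[(a)] If $A$ carries an order 1 tower with $\tau_1(\cW)=0$, then
after a homotopy it carries an order 2 tower.
\item[(b)] If $A$ carries an order 2 tower, then after a homotopy it
carries a height 1 tower.
\item[(c)] If $A$ carries a height 1 tower, then it is homotopic to an
embedding in some $X_n$.
\end{itemize}
All these homotopies are rel boundary.
\end{prop}

\begin{proof}
(a) Cut $A$ open, apply Theorem~\ref{thm:ST}(b), and replace the deleted
neighborhoods.

(b) This is a standard maneuver; compare \cite{ST1}. Each disk $V$ of
the second layer has one boundary arc on $A$ and one on a first-layer
disk $W$. Remove each point of $\int V\cap A$ by a finger move which
pushes $A$ along $V$ and off the first of these arcs. The two new double
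points of $A$ are paired by a small framed Whitney disk whose interior
misses $A$. Now move $W$ by the Whitney move along $V$, for every $V$.
These are regular homotopies rel boundary, so they preserve framings.
They remove all points of $\int W\cap A$, and create intersections only
among Whitney disks.

(c) This is Norman's trick. Near an intersection of two sheets of
Whitney disks, take a small 4-ball missing $A$. The sheets meet its
boundary in a 0-framed Hopf link. Replace the ball by a punctured
$S^2\times S^2$, in which the two punctured factors are disjoint disks
bounded by the same framed link. After doing this at every such
intersection, the Whitney disks are framed and disjointly embedded.
Whitney moves then embed $A$.
\end{proof}

\section{Clasp links and the subgroup $R(z)$}\label{sec:clasp}

\subsection{Clasp links}

An element $\psi=(\psi_1,\dots,\psi_m)\in\Psi$ acts on trees by
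$$
\psi\cdot(g)_{ij}=(\psi_ig\psi_j^{-1})_{ij},\qquad
\psi\cdot(a,b,c)_{ijk}=(\psi_ia,\psi_jb,\psi_kc)_{ijk}.
$$
Write $z=\sum_e\epsilon_e(g_e)_{i_ej_e}$ with $\epsilon_e=\pm1$ and as
few terms as possible. The stabilizer $\Psi_z$ is \emph{untwisted} if
\begin{equation}\label{eq:untwisted}
\psi_{i_e}g_e\psi_{j_e}^{-1}=g_e\qquad
\text{for all $e$ and all $\psi\in\Psi_z$.}
\end{equation}

Fix a ball $B\subset\int M$ containing the basepoint, so that paths with
ends in $B$ represent elements of $\pi$. Inside $B$ take disjoint balls
$N_1,\dots,N_m$, with union $N$. Let $U$ be an unlink with
$U_i\subset\int N_i$, and give $U_i$ a whisker in $B$ ending at a point
$o_i$.

Choose disjoint embedded \emph{guiding arcs} $\gamma_e$, running from
$U_{i_e}$ to $U_{j_e}$ and representing $g_e$. They are to miss the
$o_i$, to meet $U$ only at their endpoints, and to meet $N$ only in an
initial and a terminal segment. The \emph{clasp link} $L_z$ is made by
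pushing a finger of $U_{i_e}$ along $\gamma_e$ and hooking it around
$U_{j_e}$, for each $e$. Unhooking and retracting the fingers traces out
a singular concordance $C$ from $L_z$ to $U$, with one double point for
each $e$. The hooks are chosen to give this point the sign $\epsilon_e$.
Then $\tau_0(L_z)=z$.

\subsection{The relations}

Let $S\subset M$ be an oriented, whiskered, embedded 2-sphere missing
$N$ and transverse to the guiding arcs. For $p\in\gamma_e\cap S$, let
$h_p\in\pi$ be the loop which goes out through $S$ to $p$, follows
$\gamma_e$ to its end, and returns in $B$. Put
$$
\sigma_S(\gamma_e):=\sum_{p\in\gamma_e\cap S}\sign(p)\,h_p\in\Z[\pi],
$$
and, for $a\in\pi$ and $1\le k\le m$,
\begin{equation}\label{eq:rho}
\rho(S,a,k):=\sum_e\epsilon_e\,
\bigl(g_e,\,1,\,a\,\sigma_S(\gamma_e)\bigr)_{i_ej_ek}.
\end{equation}

Fix a family $\cS$ of embedded spheres in $M\smallsetminus B$ which
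generates $\pi_2M$ over $\Z[\pi]$. For $S\in\cS$ the equivariant
intersection number $\sigma_S(\gamma_e)$ depends only on $g_e$. The
subgroup $\Phi(z)$ is generated by the $\rho(S,a,k)$ with $S\in\cS$. The
subgroup $\INT(z)$ is generated by the elements
\begin{equation}\label{eq:int}
\sum_{e:\,i_e=i}\epsilon_e\,(1,a,g_e^{-1})_{ikj_e}
+\sum_{e:\,j_e=i}\epsilon_e\,(1,a,g_e)_{iki_e},
\end{equation}
for all $a$, $i$ and $k$.

These are the relations of \cite[Section 3]{S2}. The formulas given
there for $\sigma_S$ list the signed tails $h_p$ of a word for $g_e$.
For example, suppose $S$ splits $M$ as $M'\#M''$ with $B\subset M''$,
and $g_e=uvw$ with $v\in\pi_1M'$ and $u,w\in\pi_1M''$. Then
$\sigma_S(\gamma_e)=vw-w$.

The relations \eqref{eq:int} are also of the form \eqref{eq:rho}. Let
$S_i$ be a copy of $\partial N_i$ pushed slightly outward, with a
whisker in $B$, oriented so that outgoing arcs cross it positively. An
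arc starting in $N_i$ crosses it with tail $g_e$, and an arc ending in
$N_i$ crosses it negatively with tail $1$. So
$$
\rho(S_i,a,k)=\sum_{e:\,i_e=i}\epsilon_e\,(g_e,1,ag_e)_{ij_ek}
-\sum_{e:\,j_e=i}\epsilon_e\,(g_e,1,a)_{i_eik}.
$$
By HOL and AS this is the negative of \eqref{eq:int}. Therefore, with
$\cS^+:=\cS\cup\{S_1,\dots,S_m\}$,
\begin{equation}\label{eq:R}
R(z)=\bigl\langle\,\rho(S,a,k)\ :\ S\in\cS^+,\ a\in\pi,\
1\le k\le m\,\bigr\rangle .
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We deduce the theorem from two lemmas about self-concordances of $L_z$,
and prove the lemmas afterwards.

\subsection{Latitudes}

Let $A$ be a singular concordance from $L$ to $L'$, in $M\times I$ or in
$X_n$. Its \emph{latitude} $\psi(A)\in\Psi$ has as $i$th entry the loop
formed by the whisker of $L_i$, a path across $A_i$, and the whisker of
$L_i'$. Trees of $A$ are computed with the whiskers of its initial link
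$L$.

Write $A+A'$ for stacking and $-A$ for reversal. When $A$ comes with a
chosen order 1 tower, $\tau_1(A)$ denotes the tree of that tower. Towers
are stacked and reversed with their annuli, and the definitions give
\begin{equation}\label{eq:stack}
\begin{aligned}
\psi(A+A')&=\psi(A)\psi(A'),&
\tau_1(A+A')&=\tau_1(A)+\psi(A)\cdot\tau_1(A'),\\
\psi(-A)&=\psi(A)^{-1},&
\tau_1(-A)&=-\psi(A)^{-1}\cdot\tau_1(A).
\end{aligned}
\end{equation}
To check the last sign, note that reflecting $I$ changes all
intersection signs, and hence also the preferred orientations of the
Whitney disks. These two effects cancel. The annuli must then be
reoriented, which negates the tree.

For $A$ in $M\times I$, capping off with disks bounded by $L'$ shows that
$$
\tau_0(L)=\tau_0(A)+\psi(A)\cdot\tau_0(L').
$$
So if $\tau_0(L)=\tau_0(L')=z$, then
\begin{equation}\label{eq:stab}
\tau_0(A)=0\iff\psi(A)\in\Psi_z .
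\end{equation}
Tubing together disks bounded by $L$ and $L'$ gives concordances of any
latitude. In particular, some concordance from $L$ to $L'$ carries an
order 1 tower.

\subsection{Self-concordances of a clasp link}

Call a singular concordance $Y$ in $X_n$ \emph{admissible} if
$\lambda(Y_i,\Sigma)=0$ for all $i$ and each of the $2n$ factor spheres
$\Sigma$ of the summands. This holds whenever $Y$ is homotopic rel
boundary to a concordance missing the summands, and it is preserved by
stacking.

\begin{lem}\label{lem:spheres}
\begin{itemize}
\item[(a)] Every element of $R(z)$ is the tree of an order 1 tower on a
self-concordance of $L_z$ in $M\times I$ with trivial latitude.
\item[(b)] If $Y$ is an admissible self-concordance of $L_z$ in $X_n$
with trivial latitude, then the tree of every order 1 tower on $Y$ lies
in $R(z)$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:drag}
If $\Psi_z$ is untwisted, then each $\psi\in\Psi_z$ is the latitude of a
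self-concordance $H_\psi$ of $L_z$ in $M\times I$ which carries a height
1 tower. In particular $\tau_1(H_\psi)=0$.
\end{lem}

\subsection{Well-definedness and the equivalence of (i)--(iv)}
\label{subsec:proof}

For $r\in R(z)$, let $P_r$ be a self-concordance with tree $r$ given by
Lemma~\ref{lem:spheres}(a). If $\psi\in\Psi_z$, then
$H_\psi+P_r+H_{\psi^{-1}}$ has trivial latitude and tree $\psi\cdot r$.
By Lemma~\ref{lem:spheres}(b), $\psi\cdot r\in R(z)$. So $\Psi_z$ acts
on $\cT_1(\pi)/R(z)$.

Let $A$ and $A'$ be any singular concordances from $L_z$ to $L$ and to
$L'$, with order 1 towers whose trees are $t$ and $t'$. Their latitudes
lie in $\Psi_z$ by \eqref{eq:stab}.

\smallskip
\emph{(ii)$\Rightarrow$(i).} Let $E\subset X_n$ be an embedded
concordance from $L$ to $L'$ which is homotopic to a singular
concordance $E_0$ missing the summands. Then $E$ is admissible. Also
$\tau_0(E_0)=\tau_0(E)=0$, so $\psi(E)=\psi(E_0)\in\Psi_z$. Thus the
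latitude $\psi$ of $A+E-A'$ lies in $\Psi_z$. The admissible
self-concordance
$$
A+E-A'+H_{\psi^{-1}}
$$
has trivial latitude, and by \eqref{eq:stack} its tree is
$t-\psi\cdot t'$. By Lemma~\ref{lem:spheres}(b) this lies in $R(z)$.
Hence $t$ and $t'$ determine the same orbit.

The case $L'=L$, $E=L\times I$ shows that $\tau_1(L_z,L)$ depends
neither on $A$ nor on its tower.

\smallskip
\emph{(i)$\Rightarrow$(iii).} Suppose that $t=r+\psi\cdot t'$ with
$r\in R(z)$ and $\psi\in\Psi_z$. The concordance
$$
-A+P_r+H_\psi+A'
$$
from $L$ to $L'$ has tree $\psi(A)^{-1}\cdot(-t+r+\psi\cdot t')=0$.
Apply Proposition~\ref{prop:raise}(a).

\smallskip
\emph{(iii)$\Rightarrow$(iv)$\Rightarrow$(ii).} These are
Proposition~\ref{prop:raise}(b) and (c). \qed

\subsection{Proofs of the lemmas}

Both proofs start from $C-C$, in which each clasp is undone and then
redone. Up to isotopy, this is $L_z\times I$ after one finger move at
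each clasp. So it carries disjointly embedded framed Whitney disks $W_e$
whose interiors miss the annuli. In the middle level the link is $U$,
and $W_e$ crosses that level along $\gamma_e$. A nowhere-zero extension
of the Whitney section over $W_e$ restricts to a normal vector field
$v_e$ along $\gamma_e$.

We shall insert an embedded self-concordance $Q$ of $U$ between $C$ and
$-C$. Between the two halves of $W_e$ we insert an immersed square
running from $\gamma_e$ to $\gamma_e$, with its other two sides on $Q$.
This gives Whitney disks for all the double points of $C+Q-C$. Their
interiors can meet the annuli only where the squares meet $Q$.

\begin{proof}[Proof of Lemma~\ref{lem:spheres}(a)]
Let $S\in\cS^+$. Since $S$ misses $U$, we can form an embedded $Q$ by
tubing the $k$th component of $U\times I$ to $S\times\{\frac12\}$. Choose
the tube so that it adds the class $aS$, and so that it misses the arcs
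$o_i\times I$ and the squares $\gamma_e\times I$. Use these product
squares. The resulting Whitney disks are framed, since $v_e$ extends
constantly over them. Call the concordance $P(S,a,k):=C+Q-C$. It has
trivial latitude.

The interior of the Whitney disk for $e$ meets the annuli exactly at the
points $(p,\frac12)$ with $p\in\gamma_e\cap S$. Run the whisker of the
disk through the terminal end of $\gamma_e$. Then $p$ has the tree
$$
(g_e,\,1,\,a\,h_p)_{i_ej_ek}.
$$
The double points paired by this disk have sign $\epsilon_e$ in $C$ and
$-\epsilon_e$ in $-C$. So the preferred orientation of the disk is, up
to a universal sign, $\epsilon_e$ times the product orientation of
$\gamma_e\times I$. The intersection at $(p,\frac12)$ therefore has sign
$\epsilon_e\sign(p)$, again up to a universal sign. Summing gives
$$
\tau_1\bigl(P(S,a,k)\bigr)=\pm\rho(S,a,k).
$$
Reversing the orientation of $S$ gives the other sign. By \eqref{eq:R}
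and \eqref{eq:stack}, stacks of these concordances have trees in $R(z)$
and realize all of $R(z)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spheres}(b)]
The position of the summands is immaterial up to isotopy. We keep them
away from $L_z\times I$ and from the towers built in part (a).

First we straighten $Y$. Choose cutting arcs $\alpha_i\subset Y_i$ from
$(o_i,0)$ to $(o_i,1)$, as in \ref{subsec:cut}. Since the latitude is
trivial, $\alpha_i$ is homotopic rel endpoints to $o_i\times I$.
Homotopic systems of disjoint arcs in a 4-manifold are ambient isotopic.
So, after moving the whole tower by an isotopy fixed on the boundary, we
have $\alpha_i=o_i\times I$. The annulus $Y_i$ determines a unit normal
field along $\alpha_i$, that is, a loop in $S^2$. Since $S^2$ is simply
connected, a further isotopy makes $Y$ agree with $L_z\times I$ near
these arcs. Neither the tree nor admissibility has changed.

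Let $O$ be a union of small balls about the $o_i$, and put
$$
M_0:=M\smallsetminus\int O,\qquad
X':=X_n\smallsetminus(\int O\times I),\qquad T:=L_z\cap M_0 .
$$
For $O$ small enough, the whole tower on $Y$ meets $O\times I$ only in
$(L_z\cap O)\times I$. So it restricts to a tower, with the same tree,
on disks $D:=Y\cap X'$. These have the same boundary as $T\times I$.

Homology of universal covers gives
$$
\pi_2X'=\pi_2M_0\oplus\Z[\pi]^{2n},
$$
where the second summand is hyperbolic and is generated by the factor
spheres. It also shows that the surjection $\pi_2M_0\to\pi_2M$ has kernel
generated by the spheres around the punctures, which are homotopic to
the $S_i$. So $\cS^+$ generates $\pi_2M_0$.

Theorem~\ref{thm:ST}(a) applies to $D$. Indeed, $X'$ is spin because
orientable 3-manifolds are parallelizable. The pairings of $D$ with the
factor spheres vanish by admissibility. For $S\in\cS^+$, pushing $S$ to
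one end shows that $\lambda(D_i,S)$ is, up to sign, the equivariant
intersection number of $T_i$ with $S$ in $M_0$. This is zero, since
$T_i$ is homotopic rel endpoints to $U_i\cap M_0$, which misses $S$.

The homotopy class of $D_k$ rel boundary is determined by its difference
$d_k\in\pi_2X'$ from $T_k\times I$. By admissibility $d_k$ is orthogonal
to the hyperbolic summand, so it lies in $\pi_2M_0$. Thus $d_k$ is a
finite sum of classes $\pm aS$ with $S\in\cS^+$. Now $P(S,a,k)$ is also
a product in $O\times I$. When cut open, it differs from $T\times I$ by
$aS$ in the $k$th component and by zero in the others. Differences add
under stacking. Hence $D$ is homotopic rel boundary in $X'$ to a
cut-open stack $P$ of the concordances from part (a). By
Theorem~\ref{thm:ST}(a),
$$
\tau_1(Y)=\tau_1(P)\in R(z).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drag}]
Choose an ambient isotopy $\phi_t$ of $M$, with $\phi_0$ the identity,
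which drags each ball $N_i$ around a loop representing $\psi_i$ and ends
with $\phi_1$ equal to the identity on $N$. Fix a trivialization of
$TM$. At a point of $N_i$, the derivatives $d\phi_t$ form a loop in
$GL_3^+(\mathbb{R})\simeq SO(3)$. Its class in $\pi_1SO(3)=\Z_2$ is the
same at all points of $N_i$. By inserting a full rotation of $N_i$ where
necessary, we make all these loops null-homotopic.

The arc $\phi_1(\gamma_e)$ agrees with $\gamma_e$ in $N$. It represents
$\psi_{i_e}^{-1}g_e\psi_{j_e}$, which equals $g_e$ by
\eqref{eq:untwisted}. Deleting balls does not change $\pi_1$, so
$\phi_1(\gamma_e)$ can be returned to $\gamma_e$ by a homotopy which
takes place outside $N$. A generic such homotopy is regular.

Let $Q$ be the trace of $\phi_t(U)$ followed by $U\times I$. For the
square belonging to $e$, take the trace of $\phi_t(\gamma_e)$ followed
by the trace of this regular homotopy. The squares may cross themselves
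and each other, but their interiors miss $Q$. So $H_\psi:=C+Q-C$ has
latitude $\psi$, and has Whitney disks with interiors disjoint from it.

It remains to frame these disks. Transport $v_e$ across its square,
first by $d\phi_t$ and then along the regular homotopy, keeping it fixed
in $N$ during the second stage. This extends the Whitney section. The
field returns to $\gamma_e$ with some number $n_e$ of extra full twists,
and $\pm n_e$ is the framing obstruction.

In the trivialization of $TM$, an immersed arc with a normal field
defines a path in $GL_3^+(\mathbb{R})$. The transport is a homotopy of
such paths, during which both endpoints traverse null-homotopic loops.
So the initial and final paths are homotopic rel endpoints. They differ
by $n_e$ times the generator of $\pi_1SO(3)$, and hence $n_e$ is even.
An interior twist changes the framing obstruction by $\pm2$ and creates
only a self-intersection of the Whitney disk. Interior twists therefore
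frame all the disks, giving a height 1 tower.
\end{proof}

\end{document}
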